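\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\hM}{\widehat M}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\title{Global solutions of massless Dirac-Maxwell systems\\ with large data and arbitrary charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Ginoux and M\"uller solved the massless Dirac-Maxwell equations globally on conformally extendible spacetimes, for initial values that are neutral and small in a weighted norm. For smooth extensions we show that neutrality can be dropped, and that smallness can be dropped after a change of phase of the initial spinor. Thus spinor, electric field and magnetic field may be prescribed with arbitrary size, and for a suitable choice of the potential they launch a global solution. The condition at infinity concerns only a linear Maxwell equation, and it is void on spacetimes of de Sitter type.
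\end{abstract}

{\small\noindent{\it Mathematics Subject Classification} (2020): 35Q41, 35Q61, 35R60, 53C50, 58J45}

\section{Introduction}

Let $(M,g)$ be a connected, smooth, globally hyperbolic spin spacetime of dimension four, with Dirac operator $D$. For a real one-form $A$ put $D^A:=D-A\cdot$, the dot being Clifford multiplication. Fix nonzero real numbers $\mu_1,\dots,\mu_N$. The current of a tuple $\psi=(\psi^1,\dots,\psi^N)$ of spinor fields is $J_\psi:=\sum_l\mu_lj_{\psi^l}$, where $j_{\psi^l}(X):=\langle X\cdot\psi^l,\psi^l\rangle$. The {\bf Dirac-Maxwell equations} read
\begin{equation}\label{DM}
D^{\mu_lA}\psi^l=m_l\psi^l\quad(1\le l\le N),\qquad d^*dA=J_\psi .
\end{equation}
Unless we say otherwise, all masses $m_l$ are zero. The system is then conformally invariant. It is also invariant under the gauge transformations $(\psi^l,A)\mapsto(e^{-i\mu_lf}\psi^l,A+df)$, and the Dirac equations imply $d^*J_\psi=0$; see \cite[Section 3]{GM}. We write $\Box:=dd^*+d^*d$.

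We begin with what is known. On Minkowski space, small global solutions were constructed by Choquet-Bruhat and Christodoulou \cite{CBC}, Georgiev \cite{G}, Flato, Simon and Taflin \cite{FST} and Psarelli \cite{Ps}. Herr, Ifrim and Spitz \cite{HIS} and Cho and Lee \cite{CL} obtained modified scattering for small massive fields. Local well-posedness holds almost down to the scale-invariant space $\psi\in L^2$ \cite{DFS}. On curved backgrounds the closest result is the main theorem of Ginoux and M\"uller \cite{GM}: if the future of a Cauchy hypersurface has a conformal extension, then initial values with zero total charge that are small in a weighted $W^{4,\infty}$-norm have global solutions. Hong \cite{Ho} recently treated the Schwarzschild exterior, again for small data of zero charge. Large data are difficult because the energy has no sign and the conserved $L^2$-norm is scale-invariant. We know of no published global existence theorem for \eqref{DM} in which the spinor and the electromagnetic field are prescribed with arbitrary size and shape, even on Minkowski space.

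This article gives such a theorem. We keep the initial Maxwell data and replace $\psi^l_0$ by $e^{i\mu_lf}\psi^l_0$, where $f$ is a bounded smooth function. This leaves the charge density, the current and the constraint unchanged. If $f$ is a rapidly varying random function, the charge streams along null geodesics regardless of the electromagnetic field, and the current is close to a smooth deterministic one in a weak sense. The nonlinear system then becomes a perturbation of a linear Maxwell equation. Randomness spreads the velocities, so that caustics of the background do no harm.

That an oscillating factor can turn large data into global data was shown for Schr\"odinger equations by Cazenave and Weissler \cite{CW}. The splitting into a random linear wave and a better remainder comes from Bourgain \cite{Bo} and Burq and Tzvetkov \cite{BT}. For high-frequency limits of the linear Dirac equation see \cite{GMMP}, and for oscillating Dirac-Maxwell fields of small amplitude see \cite{SM}. The geometric setting, the reduction to a Dirac-wave system and the idea of an induction along an exhaustion of the Cauchy hypersurface are taken from \cite{GM}.

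Section \ref{s:results} contains the definitions and the results. Section \ref{s:gauge} treats the gauge reduction and verifies the hypothesis of the main theorem for several classes of data. Section \ref{s:proof} proves the main theorem. The appendix collects the standard tools and proves the statement on small data.

\section{Admissible initial values and the precise statement of the results}\label{s:results}

Fix a smooth spacelike Cauchy hypersurface $S$ of $M$.

\begin{definition}\label{d:ext}
A {\bf future extension} of $(M,g,S)$ consists of a Cauchy hypersurface $S'$ with $S\subset\Omega:=I^+(S')$ and an open conformal embedding of $\Omega$ into a smooth globally hyperbolic spin spacetime $(\hM,h)$, compatible with orientations and spin structures. We require the image to be causally convex and to lie in $I^-(S_*)$ for some smooth spacelike Cauchy hypersurface $S_*$ of $\hM$.
\end{definition}

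The last condition is weaker than the future compactness required in \cite{GM}. On the other hand, we take $h$ smooth rather than $C^4$, and we impose causal convexity on the image rather than on its closure. From now on we identify $\Omega$ with its image and work with the metric $h$. Put
\[
M^+:=J^+_M(S),\qquad P:=J^+_{\hM}(S)\cap J^-_{\hM}(S_*),\qquad P_C:=J^+_{\hM}(C)\cap P\quad(C\subset S).
\]
Then $P\supset M^+$ is a manifold with boundary, and $P_C$ is compact if $C$ is. A field on $M^+$ is {\bf regular} if it extends smoothly to $P$. On Minkowski space, for example, $P$ does not contain spatial infinity, so nothing is required at that point. Causal convexity of $\Omega$ gives:
\begin{equation}\label{locfin}
\text{if compact sets $C_n$ are locally finite in $S$, then the $P_{C_n}$ are locally finite in $M^+$.}
\end{equation}

Let $\nu$ be the future unit normal of $S$. A one-form $A$ induces $a_A:=A|_{TS}$ and $e_A:=dA(\nu,\cdot)|_{TS}$, and one has $(d^*dA)(\nu)=-d_S^*e_A$. An {\bf initial value} is a smooth triple $(\psi_0,a,e)$ on $S$ satisfying Gauss' law
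\begin{equation}\label{gauss}
d_S^*e=-J_{\psi_0}(\nu).
\end{equation}
A {\bf global solution} for it is a smooth solution of \eqref{DM} on $M^+$ with $(\psi|_S,a_A,e_A)=(\psi_0,a,e)$. It is unique up to gauge.

Let $j$ be a section of $T^*\hM$ along $S$, and write $j^\sharp=\rho\nu+\vec\jmath$ with $\vec\jmath$ tangent to $S$. For a unit vector $v\in T_xS$ let $\gamma_{x,v}$ be the future null geodesic with initial velocity $\nu+v$. The {\bf free-streaming current} $\bar j$ is defined by
\begin{equation}\label{stream}
\int h(\bar j,\eta)\,d\mathrm{vol}_h=\int_S\int_{|v|=1}\big(\rho+h(\vec\jmath,v)\big)\Big(\int_{\gamma_{x,v}}\eta\Big)\,dv\,dx
\end{equation}
for all test one-forms $\eta$, where $dv$ has total mass one. By Lemma \ref{l:stream}, $\bar j$ is a smooth one-form on $M^+$ with $d^*\bar j=0$ and $\bar j(\nu)=j(\nu)$. So for every initial value the \emph{linear} problem
\begin{equation}\label{mean}
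d^*d\bar A=\overline{J_{\psi_0}}\ \text{ on }M^+,\qquad (a_{\bar A},e_{\bar A})=(a,e)
\end{equation}
has a solution, unique up to gauge. We call the initial value {\bf admissible} if \eqref{mean} has a regular solution.

\begin{theorem}[Main theorem]\label{main}
Let $(M,g,S)$ have a future extension, and let $(\psi_0,a,e)$ be an admissible initial value, of any size and any total charge. Then there is a bounded $f\in C^\infty(S,\R)$ such that $\big((e^{i\mu_lf}\psi_0^l)_l,a,e\big)$, or equivalently $(\psi_0,a+df,e)$, has a global solution.

If $\psi_0$ has compact support, the compactly supported random function $f_\la$ in \eqref{phase} has this property with probability tending to one as $\la\to\infty$, and the solution obtained is regular.
\end{theorem}

To describe admissible values, call a smooth one-form $B$ on $P$ a {\bf background} if $d^*dB=0$ on $M^+\setminus P_C$ for some compact $C\subset S$. Its charge is $\int_S(d^*dB)(\nu)$. The form $B=0$ and all regular source-free Maxwell potentials are backgrounds. A {\bf weight} is a positive continuous function on $S$.

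\begin{proposition}\label{p:adm}
\begin{enumerate}
\item[i)] If $S$ is a Cauchy hypersurface of $\hM$, every initial value is admissible.
\item[ii)] For every future extension there is a weight $w$ with the following property. An initial value of the form $(0,a_B,e_B)+u$ is admissible whenever $B$ is a background and $w|\nabla^ku|$ is bounded for each $k$.
\item[iii)] On Minkowski space with $S=\{t=0\}$, an initial value is admissible if $\psi_0$ and $a$ are Schwartz and $e$ is, outside a ball, a Coulomb field plus a Schwartz field.
\item[iv)] If $S$ is noncompact, there are backgrounds of every charge.
\end{enumerate}
\end{proposition}

Part i) covers de Sitter space and all metrics $-dt^2+s(t)^2g_S$ with $g_S$ complete and $\int^\infty dt/s<\infty$. Part ii) is the weighted setting of \cite{GM}, with finite norms in place of a small one. By iv) and de Rham's theorem with compact supports, every compactly supported $\psi_0$ on a noncompact $S$ belongs to an admissible initial value. This includes the case $N=1$, in which neutrality forces $\psi_0=0$.

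For small data no phase is needed, and regular solutions are stable. Put $\|u\|_w:=\sup_Sw\,(|u|+|\nabla u|+|\nabla^2u|)$.

\begin{theorem}\label{small}
Let $(M,g,S)$ have a future extension.
\begin{enumerate}
\item[i)] For any backgrounds $B_0,B_1$ there is a weight $w$ such that every initial value $(0,a_B,e_B)+u$ with $B=B_0+qB_1$, $|q|\le1$ and $\|u\|_w\le1$ has a global solution.
\item[ii)] For any regular solution $(\Psi,A)$ there is a weight $w$ such that every initial value $(\Psi|_S,a_A,e_A)+u$ with $\|u\|_w\le1$ has a global solution.
\end{enumerate}
\end{theorem}

For smooth extensions, the case $B_0=B_1=0$ is the theorem of \cite{GM}. A large source-free $B_0$ and a charged $B_1$ give arbitrarily large Maxwell fields and nonzero total charge. Finally, up to any prescribed Cauchy hypersurface no hypothesis on the geometry, the data or the masses is needed.

\begin{theorem}\label{slabthm}
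Let $S$ and $S_*\subset I^+(S)$ be smooth spacelike Cauchy hypersurfaces of an arbitrary $(M,g)$, and let the masses be arbitrary. For every initial value $(\psi_0,a,e)$ there is a bounded $f\in C^\infty(S,\R)$ such that \eqref{DM} has a smooth solution on $J^+(S)\cap J^-(S_*)$ with initial value $(\psi_0,a+df,e)$.
\end{theorem}

\noindent{\bf Remark 1:} Changing the phase of $\psi_0$ while keeping $a$ is not a gauge transformation. It changes the momentum of the particles. It does not change $|\psi_0|$, so the scale-invariant norm $\|\psi_0\|_{L^2}$ remains arbitrary.

\medskip\noindent{\bf Remark 2:} We do not prove that $f=0$ works for large data, and Theorem \ref{main} does not exclude blow-up for particular phases. Nor do we prove the strongest statement one would hope for in the small-data regime, namely global existence on every globally hyperbolic spacetime whenever $\|\psi_0\|_{L^2}$ is small.

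\section{Gauge reduction and examples of admissible initial values}\label{s:gauge}

By Lemma \ref{l:slab}, each $P_C$ with $C$ compact can be placed in a {\bf slab} $Y=[0,1]\times\Sigma$, where $\Sigma$ is closed and $h=-\beta dt^2+g_t$. Problems whose data and sources are supported in $P_C$ will be solved in $Y$. By finite speed of propagation the solutions are supported in $P_C$, and we extend them by zero to $P$.

\begin{lemma}\label{l:stream}
If $j$ is supported in a compact $C\subset S$, then $\bar j$ is smooth on $P$, is supported in $P_C$, and satisfies $\|\bar j\|_{C^k}\le K_{C,k}\|j\|_{C^k}$. Moreover $d^*\bar j=0$ and $\bar j(\nu)=j(\nu)$. For arbitrary smooth $j$, smoothness and these two identities hold on $M^+$.
\end{lemma}

\begin{proof}
In a slab, the null geodesic flow gives diffeomorphisms from the unit sphere bundle of $g_0$ to that of $g_t$, smooth in $t$. Changing variables in \eqref{stream} exhibits $\bar j$ as the fibre integral of a smooth function. This gives smoothness, the support and the bound. The right-hand side of \eqref{stream} vanishes when $\eta$ is the differential of a test function, so $d^*\bar j=0$. At $t=0$ we get $\bar j^\sharp=\int(\rho+h(\vec\jmath,v))(\nu+v)\,dv=\rho\nu+\frac13\vec\jmath$. The last assertion follows from a partition of unity and \eqref{locfin}.
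\end{proof}

When we solve a wave equation for a one-form $b$ {\bf with data $(a,e)$}, we mean the Cauchy data determined by $a_b=a$, $e_b=e$, $b(\nu)=0$ and $d^*b=0$ along $S$. The next lemma is the usual Lorenz gauge argument, cf.\ \cite[Section 3]{GM}.

\begin{lemma}\label{l:lorenz}
Let $j,A,b$ be smooth one-forms on $M^+$ with $d^*j=0$ and $\Box b=j-d^*dA$. Suppose that $d^*b=0$ and $d_S^*e_{A+b}=-j(\nu)$ along $S$. Then $d^*d(A+b)=j$.
\end{lemma}

\begin{proof}
We have $dd^*b=j-d^*d(A+b)$. Hence $\Box d^*b=0$, and $\nu(d^*b)=0$ along $S$. So $d^*b=0$.
\end{proof}

For a background $B$, multiply $d^*dB$ by a compactly supported cutoff on $P$ to get a form $J_B$ that equals $d^*dB$ on $M^+$. Let $b_B$ solve $\Box b_B=-J_B$ on $P$ with zero data. We also fix a locally finite partition of unity $\chi_n\in C_c^\infty(S)$, $n\ge1$.

\begin{proof}[Proof of Proposition \ref{p:adm}]
i) The current $\overline{J_{\psi_0}}$ is smooth on all of $P$, and the linear problem \eqref{mean} can be solved there.

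ii) Write $u=(\psi_0,a',e')$. Let $b_n$ solve $\Box b_n=\overline{\chi_nJ_{\psi_0}}$ with data $\chi_n(a',e')$. By Lemma \ref{l:stream} and energy estimates,
\[
\|b_n\|_{C^k(P)}\le K_{n,k}(s+s^2),\qquad s:=\|u\|_{C^{k+2}(\supp\chi_n)}.
\]
Choose $w\ge2^n(1+\max_{k\le n}K_{n,k})$ on $\supp\chi_n$. Then $\sum b_n$ converges in every $C^k(P)$. By \eqref{gauss} and Lemma \ref{l:lorenz}, $\bar A:=B+b_B+\sum b_n$ solves \eqref{mean}.

iii) Take for $\hM$ the Einstein cylinder. Let $c$ be smooth, constant on $(-\infty,-2]$ and zero on $[-1,\infty)$, and put $B=c(t-|x|)\,|x|^{-1}d(t-|x|)$. This is a Coulomb potential where $t-|x|\le-2$. It is regular, since $t-|x|$ and $|x|^{-1}$ are smooth coordinates at null infinity. The form $a_B$ is exact, so after a gauge change we may assume $a_B=0$. For the right $c$ the difference $u$ is Schwartz, and hence extends smoothly to $S^3=S\cup\{i_0\}$. Solve $\Box b=\overline{J_{\psi_0}}$ on the cylinder with data $(a',e')$, and take $\bar A=B+b_B+b$.

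iv) The set $V:=I^+_{\hM}(\Omega)\supset P$ is globally hyperbolic, so $V=\R\times Z$ with timelike lines $\R\times\{z\}$. Causal convexity gives $I^-(\Omega)\cap V\subset\Omega$. A line that meets $\Omega$ meets $S$ exactly once, so $S$ projects diffeomorphically onto an open subset of $Z$. Pull back to $V$ a three-form of integral one with compact support in that subset, and call the result $\varpi$.

If $Z$ is noncompact, $\varpi$ is exact. If $Z$ is compact, some line misses $S$ and therefore $\Omega$. It also misses $\overline\Omega$, because the points of the line preceding a point of $\overline\Omega$ would lie in $\Omega$. Subtract from $\varpi$ a Thom form of this line supported in $V\setminus\overline\Omega$. This makes $\varpi$ exact without changing it on $\Omega$.

In both cases the conserved current $*\varpi$ admits a solution of Gauss' law on $Z$, so $d^*dB=*\varpi$ has a smooth solution on $V$. It is a background of charge $\pm1$.
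\end{proof}

\section{Proof of the main theorem}\label{s:proof}

Given any smooth pair $(\Psi,A)$ on $P$ and a compactly supported $j$ along $S$, we consider the system
\begin{equation}\label{pert}
D^{\mu_lA}\phi^l=\mu_l\,b\cdot(\Psi^l+\phi^l),\qquad \Box b=J_{\Psi+\phi}-J_\Psi-\bar j
\end{equation}
for $(\phi,b)$. If $\Psi$ solves the Dirac equations with potential $A$, then $\Psi+\phi$ solves them with potential $A+b$. We first solve \eqref{pert} for one compactly supported random piece of the data, and then add such pieces one after another.

Let $\theta\in C_c^\infty(S,[0,1])$, take a slab $Y$ for $\supp\theta$, and choose an isometric embedding $\iota\colon(\Sigma,g_0)\to\R^d$ by Nash's theorem. Let $W$ be an $\R^N$-valued white noise on $\R^d$. Let $\kappa$ be a smooth real radial function supported in the unit ball, with $\|\kappa\|_{L^2}=1$. Then $G:=\kappa*W$ is a smooth stationary isotropic Gaussian field, and $G(0)$ is standard normal. With $\mathcal N$ the normal distribution function, put
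\begin{equation}\label{phase}
F(y):=\sum_{l=1}^N\frac{2\pi}{|\mu_l|}\mathcal N(y_l),\qquad f_\la(x):=\theta(x)\,F\big(G(\la\iota(x))\big),\qquad\Lambda_l(s):=\E\,e^{i\mu_lsF(G(0))}.
\end{equation}
The function $F$ and all its derivatives are bounded. The variables $\mathcal N(G_l(0))$ are independent and uniform on $[0,1]$. Hence $\Lambda_l(1)=0$, while $\Lambda_l(0)=1$.

\begin{proposition}\label{p:step}
Let $(\Psi,A)$ be smooth on $P$, let $\sigma^1,\dots,\sigma^N$ be smooth spinor fields along $S$, and put
\[
\phi_0^l:=\big(e^{i\mu_lf_\la}-\Lambda_l(\theta)\big)\sigma^l,\qquad j:=\sum_l\mu_l\big(1-|\Lambda_l(\theta)|^2\big)j_{\sigma^l}.
\]
With probability tending to one as $\la\to\infty$, the system \eqref{pert} has a smooth solution on $P$, supported in $P_{\supp\theta}$, with $\phi|_S=\phi_0$ and zero data for $b$.
\end{proposition}

\begin{proof}
We cut off $\Psi,A,\sigma$ outside a neighbourhood of $P_{\supp\theta}$ and work in $Y$, with the notation of the appendix. Constants in $\lesssim$ are independent of $\la\gg1$. On $\Sigma$ we use the norms
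\[
\|u\|_{W^{k,p}_\la}:=\sum_{i\le k}\la^{-i}\|\nabla^iu\|_{L^p},\qquad H^k_\la:=W^{k,2}_\la .
\]
Sobolev's inequality on balls of radius $1/\la$ gives
\begin{equation}\label{sob}
\|u\|_{L^\infty}\lesssim\la^{3/p}\|u\|_{W^{k,p}_\la}\qquad(kp>3).
\end{equation}
Let $\phi_L(t)=U(t)\phi_0$ solve the linear equations $D^{\mu_lA}\phi_L^l=0$, and put $\Phi:=\Psi+\phi_L$. Let $z$ solve
\[
\Box z=J_\Phi-J_\Psi-\bar j
\]
with zero data. Steps 1 to 3 show that $\Phi$ is essentially bounded and that $z$ is small. Step 4 solves the nonlinear problem.

\medskip\noindent{\bf Step 1:} \emph{For all $k$ and all $p<\infty$, $\la^{-k}|\nabla^k\Phi(t,x)|$ is bounded in $L^p(\PP)$, uniformly in $t,x,\la$.}

We use the Gaussian Poincar\'e inequality \eqref{poinc}. Varying $W$ in a direction $w$ with $\|w\|_{L^2(\R^d)}\le1$ varies $G(\la\iota(\cdot))$ by $\eta:=(\kappa*w)(\la\iota(\cdot))$. Each derivative of $\kappa*w$ at a point is bounded by a constant times the $L^2$-norm of $w$ on the unit ball about that point. Moreover $\{x:|\la\iota(x)-y|\le1\}$ has volume $\lesssim\la^{-3}$ for every $y\in\R^d$. By Fubini's theorem,
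\begin{equation}\label{CM}
\|\eta\|_{H^k_\la}\lesssim\la^{-3/2}\qquad\text{for every }k.
\end{equation}
The corresponding variation of $\phi_0$ is $T\eta$, where
\[
T^l:=i\mu_l\theta\,e^{i\mu_lf_\la}\sigma^l\otimes F'\big(G(\la\iota(\cdot))\big).
\]
By stationarity, $T_k(x):=\sum_{i\le k}\la^{-i}|\nabla^iT(x)|$ is bounded in every $L^p(\PP)$, uniformly in $x$ and $\la$.

Let $X$ be a real component of $\la^{-k}\nabla^k\phi_L(t,x)$. By \eqref{sob} and the boundedness of $U(t)$ on Sobolev spaces, $X$ is a deterministic linear functional of $\phi_0\in H_\la^{k+2}$ of norm $\lesssim\la^{3/2}$. Thus
\[
X=\sum_{i\le k+2}\mathrm{Re}\int_\Sigma\big(\la^{-i}\nabla^i\phi_0,\,v_i\big)\,dx
\]
with deterministic $v_i$ satisfying $\|v_i\|_{L^2}\lesssim\la^{3/2}$. By Leibniz' rule and \eqref{CM}, $|\mathcal DX|\lesssim\la^{-3/2}\sum_i\|T_{k+2}v_i\|_{L^2}$. By Minkowski's inequality this is bounded in $L^p(\PP)$ for $2\le p<\infty$. Since $\E\phi_0=0$, we have $\E X=0$, and \eqref{poinc} proves the claim.

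Using \eqref{sob} with a large exponent, we deduce for all $k$, $p<\infty$ and $\delta>0$ that
\begin{equation}\label{sup}
\big\|\,\|\Phi(t)\|_{W_\la^{k,\infty}}+\|T\|_{W_\la^{k,\infty}}\big\|_{L^p(\PP)}\lesssim\la^\delta,\qquad\text{uniformly in }t.
\end{equation}

\medskip\noindent{\bf Step 2:} \emph{$\E\|z-\E z\|^4_{L^4W^{1,4}_\la}\lesssim\la^{-15/4}$.}

Under the same variation, $J_\Phi$ varies by an expression $R$ that is bilinear in $\Phi$ and $U(t)T\eta$. By \eqref{CM},
\[
\|R(t)\|_{H^2_\la}\lesssim\la^{-3/2}\|\Phi(t)\|_{W^{2,\infty}_\la}\|T\|_{W_\la^{2,\infty}}.
\]
The variation $z'$ of $z$ solves $\Box z'=R$ with zero data. So $\|z'\|_{L^\infty H^{k+1}}\lesssim\la^k\|R\|_{L^1H^2_\la}$ for $k=0,1,2$. Applying Agmon's inequality $\|u\|_{L^\infty}^2\lesssim\|u\|_{H^1}\|u\|_{H^2}$ to $z'$ and $\nabla z'$, we get
\[
|z'|+\la^{-1}|\nabla z'|\lesssim\la^{-1}\|T\|_{W_\la^{2,\infty}}\int_0^1\|\Phi(t)\|_{W^{2,\infty}_\la}\,dt .
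\]
By \eqref{sup} and \eqref{poinc}, each component $X$ of $z(t,x)$ or $\la^{-1}\nabla z(t,x)$ satisfies $\|X-\E X\|_{L^4(\PP)}\lesssim\la^{-15/16}$. Now integrate the fourth power over $Y$.

\medskip\noindent{\bf Step 3:} \emph{$\|\E z\|_{L^\infty H^{k+1}}\lesssim\la^{k-1}$ for $k=0,1$. In particular $\|\E z\|_{L^\infty W_\la^{1,4}}\lesssim\la^{-1}$.}

Since $\E\phi_L=0$, we have $\Box\E z=\E J_{\phi_L}-\bar j$. Both terms are sums over $l$, so we fix $l$ and omit it. By \eqref{current}, $\E J_{\phi_L}$ is the image of the matrix $\E\,\phi_L\phi_L^*$ under a fixed smooth bundle map. That matrix is the restriction to the diagonal of the kernel of $U(t)\Gamma U(t)^*$, where $\Gamma$ has the kernel
\[
\E\,\phi_0(x)\phi_0(y)^*=c\big(\theta(x),\theta(y),\la(\iota(x)-\iota(y))\big)\,\sigma(x)\sigma(y)^* .
\]
Here $c(s,s',\zeta)$ is the covariance of $e^{i\mu sF(G(\zeta))}$ and $e^{i\mu s'F(G(0))}$. It is smooth, radial in $\zeta$ and zero for $|\zeta|\ge2$, and $c(s,s,0)=1-|\Lambda(s)|^2$.

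Say that a $\la$-dependent symbol $a$ lies in $\mathcal S^m$ if $\la^{-i}a$ is bounded in $S^{m-i}_{1,0}$ for every $i\ge0$. The operations of the symbolic calculus are continuous on each $S^m_{1,0}$, so they respect these classes. For $m>-3$,
\begin{equation}\label{symbint}
a\in\mathcal S^m\quad\Longrightarrow\quad\int_{\R^3}|a|\,d\xi\lesssim\la^{3+m}.
\end{equation}
In a chart write $\iota(x)-\iota(y)=L(x,y)(x-y)$, with $L$ smooth and injective near the diagonal. Fourier inversion in the variable $x-y$ shows that $Q:=\la^3\Gamma$ is a pseudodifferential operator with an amplitude $\tilde p(x,y,\xi/\la)$, where $\tilde p$ is Schwartz in its last variable. Hence the symbol of $Q$ lies in $\mathcal S^0$ and equals $p(x,\xi/\la)$ modulo $\mathcal S^{-1}$, where
\[
p(x,\xi):=\hat c(x,\xi)\,\sigma(x)\sigma(x)^*,\qquad\hat c(x,\xi):=\int_{T_x\Sigma}e^{-i\xi\cdot v}c\big(\theta(x),\theta(x),d\iota_xv\big)\,dv .
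\]
As $\iota$ is isometric, $\hat c$ is radial in $\xi$. Also $(2\pi)^{-3}\int\hat c\,d\xi=1-|\Lambda(\theta(x))|^2$. We now insert the decomposition $U=U_++U_-$ from the appendix.

\smallskip\emph{The terms $U_\pm QU_\pm^*$.} By Egorov's theorem these are pseudodifferential operators. For $|\xi|\ge1$ their symbols equal $q_\pm(t,x,\xi/\la)$ modulo $\mathcal S^{-1}$, where $q_\pm\circ\mathcal K_\pm(t)=s_\pm p\,s_\pm^*$. By \eqref{symbint} they contribute
\[
(2\pi)^{-3}\sum_\pm\int q_\pm(t,x,\xi)\,d\xi+O(\la^{-1})
\]
to $\E\,\phi_L\phi_L^*$, with the error bounded in every $C^k$. We have $q_\pm=\pi_\pm q_\pm\pi_\pm$ and $\pi_\pm\alpha^i\pi_\pm=\pm(\partial_{\xi_i}\omega)\pi_\pm$. Therefore
\[
(\tr q_\pm)\circ\mathcal K_\pm(t)=\hat c\,|\pi_\pm\sigma|^2,\qquad\tr(\alpha^iq_\pm)=\pm(\partial_{\xi_i}\omega)\tr q_\pm .
\]
These quantities do not depend on $A$. The flows $\mathcal K_\pm$ preserve $dx\,d\xi$, and their trajectories project to null geodesics with velocity $\pm\partial_\xi\omega$. By \eqref{current}, the current of the main term, tested against a one-form $\eta$, is thus
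\[
\varsigma\mu\sum_\pm(2\pi)^{-3}\iint\hat c(x,\xi)\,|\pi_\pm(0,x,\xi)\sigma(x)|^2\Big(\int_{\gamma_{x,v}}\eta\Big)\,d\xi\,dx,\qquad v=\pm\xi^\sharp/|\xi| .
\]
Write $\mu j_\sigma^\sharp=\rho\nu+\vec\jmath$. Then $\varsigma\mu|\pi_\pm\sigma|^2=\frac12(\rho+h(\vec\jmath,v))$. Integrating in $|\xi|$ and comparing with \eqref{stream}, we find that this current is exactly $\bar j$.

\smallskip\emph{The term $U_+QU_-^*$ and its adjoint.} This is a Fourier integral operator associated with $\mathcal K_+(t)\mathcal K_-(t)^{-1}$. Up to terms bounded in $C^\infty$, the current obtained from its kernel on the diagonal is a finite sum of integrals
\[
I=\int_{|\xi|\ge1}e^{i\vartheta(t,x,\xi)}a(t,x,\xi)\,d\xi,\qquad\xi\in\R^3,\quad a\in\mathcal S^0,
\]
whose homogeneous phases do not depend on $\la$. At a point where $\partial_\xi\vartheta=0$ there is $(x_0,\xi_0)$ with $\mathcal K_\pm(t)(x_0,\xi_0)=(x,\xi_\pm)$, and
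\[
d_{t,x}\vartheta=\big(-\omega(t,x,\xi_+),\,\xi_+\big)+\big(-\omega(t,x,\xi_-),\,-\xi_-\big).
\]
The two summands are null covectors in the same half-cone. They are cotangent to the two null geodesics that leave $(0,x_0)$ in the opposite spatial directions $\pm\xi_0^\sharp$. These geodesics are distinct, so the summands are not proportional. Hence $d_{t,x}\vartheta$ is timelike.

By compactness, $|h(d\vartheta,d\vartheta)|\gtrsim|\xi|^2$ on a conic neighbourhood of $\{\partial_\xi\vartheta=0\}$. The part of $I$ away from that set is bounded in $C^\infty$, by integration by parts in $\xi$. So we may assume that $a$ is supported in the neighbourhood, and put
\[
z_1:=\la^{-3}\int e^{i\vartheta}\frac{a}{h(d\vartheta,d\vartheta)}\,d\xi .
\]
Then $\la^3\Box z_1-I$ is an integral of the same kind with amplitude in $\mathcal S^{-1}$. By \eqref{symbint},
\[
\|z_1\|_{C^k(Y)}\lesssim\la^{k-2},\qquad\|\Box z_1-\la^{-3}I\|_{C^k(Y)}\lesssim\la^{k-1}.
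\]
Let $z_2$ be $\E z$ minus the sum of the finitely many $z_1$ and their conjugates. We have shown that $\|\Box z_2\|_{L^\infty H^k}\lesssim\la^{k-1}$. The Cauchy data of $z_2$ obey the same bound in $H^{k+1}\times H^k$. The energy estimate finishes Step 3.

\medskip\noindent{\bf Step 4:} \emph{The nonlinear problem.}

By Steps 1 to 3 and Markov's inequality, the event
\begin{equation}\label{good}
\|\Phi\|_{L^6W_\la^{1,6}}\le\sqrt{\log\la},\qquad\|z\|_{L^4W^{1,4}_\la}\le\la^{-7/8}
\end{equation}
has probability $1-O((\log\la)^{-3})$. Assume \eqref{good}. Then $\|z\|_{L^4L^\infty}\lesssim\la^{-1/8}$ by \eqref{sob}. On its interval of existence write the local smooth solution of \eqref{pert} as $\phi=\phi_L+r$, $b=z+y$. The pair $(r,y)$ has zero data and solves
\[
(\partial_t+iH)r=F_1:=(z+y)\star(\Phi+r),\qquad\Box y=F_2:=r\star(2\Phi+r),
\]
where $\star$ stands for fixed smooth real-bilinear bundle maps. Put
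\[
n(t):=\int_0^t\big(\|F_1\|_{H^1_\la}+\|F_2\|_{W_\la^{1,3/2}}\big)\,dt' .
\]
We have $L^{3/2}\subset H^{-1/2}$, $W^{1,3/2}\subset H^{1/2}$ and $H^{1/2}\subset L^3$. So the energy estimates give
\begin{equation}\label{en}
\|r(t)\|_{H^1_\la}+\|y(t)\|_{W^{1,3}_\la}\lesssim n(t).
\end{equation}
By interpolation, $\|F_1\|_{L^1H^{3/4}}+\|F_2\|_{L^1H^{1/4}}\lesssim\la^{3/4}n(t)$ on $[0,t]$. Since $W^{7/12,6}\subset L^\infty$, the Strichartz estimates \eqref{strw} and \eqref{strd} give
\begin{equation}\label{st}
\|r\|_{L^3([0,t],L^6)}+\|y\|_{L^3([0,t],L^\infty)}\lesssim\la^{3/4}n(t).
\end{equation}
Leibniz' rule and H\"older's inequality yield
\begin{align*}
\|F_1\|_{H^1_\la}&\lesssim\|z+y\|_{W_\la^{1,3}}\big(\|\Phi\|_{W^{1,6}_\la}+\|r\|_{L^6}\big)+\|z+y\|_{L^\infty}\|r\|_{H^1_\la},\\
\|F_2\|_{W^{1,3/2}_\la}&\lesssim\|r\|_{H^1_\la}\big(\|\Phi\|_{W^{1,6}_\la}+\|r\|_{L^6}\big).
\end{align*}
With \eqref{en} this becomes
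\[
n'\lesssim k(t)\big(n+\|z\|_{W^{1,3}_\la}\big),\qquad k(t):=\|\Phi\|_{W_\la^{1,6}}+\|r\|_{L^6}+\|y\|_{L^\infty}+\|z\|_{L^\infty}.
\]
As long as $n(t)\le\la^{-3/4}$, we have $\|k\|_{L^3(0,t)}\lesssim\sqrt{\log\la}$ by \eqref{good} and \eqref{st}. Gronwall's lemma then gives $n(t)\lesssim e^{K\sqrt{\log\la}}\la^{-7/8}$, which is less than $\frac12\la^{-3/4}$ for large $\la$. By continuity, $n\le\la^{-3/4}$ and $k\in L^3$ on the whole interval of existence.

Now fix $\la$ and the sample, so that $\Phi$ and $z$ are smooth on $Y$. The Moser product estimates give
\begin{align*}
\|y\star r\|_{H^2}&\lesssim\|y\|_{L^\infty}\|r\|_{H^2}+\|y\|_{W^{2,3}}\|r\|_{L^6},\\
\|r\star r\|_{W^{2,3/2}}&\lesssim\|r\|_{L^6}\|r\|_{H^2}.
\end{align*}
The other terms of $F_1,F_2$ are affine in $(r,y)$. Hence $\|r\|_{H^2}+\|y\|_{H^{5/2}}+\|\partial_ty\|_{H^{3/2}}$ satisfies a linear Gronwall inequality with coefficient a multiple of $1+k(t)$. So $(r,y)$ stays bounded in $L^\infty$, and the solution is smooth up to $t=1$.
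\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\bar A$ be a smooth one-form on $P$ that solves \eqref{mean}. Choose $\theta_n\in C_c^\infty(S,[0,1])$, $n\ge1$, such that the sets $\{\theta_n=1\}$ cover $S$ and the supports are locally finite with bounded overlap. We construct functions $f_n$ of the form \eqref{phase} with $\theta=\theta_n$. Put
\[
\xi_n^l:=e^{i\mu_l(f_1+\dots+f_n)}\prod_{m>n}\Lambda_l(\theta_m),\qquad
\sigma_n^l:=e^{i\mu_l(f_1+\dots+f_{n-1})}\prod_{m>n}\Lambda_l(\theta_m)\,\psi^l_0 .
\]
The products are locally finite because $\Lambda_l(0)=1$, and $\xi_0^l=0$ because $\Lambda_l(1)=0$. Moreover
\begin{align}
(\xi^l_n-\xi^l_{n-1})\psi_0^l&=\big(e^{i\mu_lf_n}-\Lambda_l(\theta_n)\big)\sigma_n^l,\label{tel1}\\
j_n:=\sum_l\mu_l\big(1-|\Lambda_l(\theta_n)|^2\big)j_{\sigma_n^l}&=\sum_l\mu_l\big(|\xi_n^l|^2-|\xi^l_{n-1}|^2\big)j_{\psi^l_0}.\label{tel2}
\end{align}

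Start with $(\Psi_0,A_0):=(0,\bar A)$. Suppose that $f_1,\dots,f_{n-1}$ and a smooth pair $(\Psi_{n-1},A_{n-1})$ on $P$ have been constructed. Apply Proposition \ref{p:step} to this pair, with $\sigma=\sigma_n$ and $\theta=\theta_n$. For a large $\la$ and a suitable sample we get $f_n$ and a solution $(\phi_n,b_n)$. Put $(\Psi_n,A_n):=(\Psi_{n-1}+\phi_n,A_{n-1}+b_n)$. By induction and \eqref{tel1},
\[
D^{\mu_lA_n}\Psi^l_n=0,\qquad\Box(A_n-\bar A)=J_{\Psi_n}-\sum_{m\le n}\bar j_m,\qquad\Psi^l_n|_S=\xi_n^l\psi^l_0 ,
\]
and $A_n-\bar A$ has zero data.

By \eqref{locfin}, the sequence $(\Psi_n,A_n)$ is eventually constant near each point of $M^+$. Let $(\psi,A)$ be its smooth limit, and put $f:=\sum f_n$. This function is smooth and bounded, and $\xi^l_n=e^{i\mu_lf}$ on any compact set once $n$ is large. So $\psi^l|_S=e^{i\mu_lf}\psi_0^l$, and \eqref{tel2} telescopes to $\sum j_n=J_{\psi_0}$. On $M^+$ we therefore have
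\[
D^{\mu_lA}\psi^l=0,\qquad\Box(A-\bar A)=J_\psi-\overline{J_{\psi_0}}=J_\psi-d^*d\bar A .
\]
The phase does not affect \eqref{gauss}, so Lemma \ref{l:lorenz} gives $d^*dA=J_\psi$. A gauge transformation by any extension of $f$ turns the initial value into $(\psi_0,a+df,e)$.

If $\psi_0$ has compact support, take a single $\theta$ equal to one on $\supp\psi_0$. One application of Proposition \ref{p:step}, with $\sigma=\psi_0$ and $(\Psi,A)=(0,\bar A)$, then gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{slabthm}]
Take $\hM=M$ and $h=g$, and replace $M^+$ by $P=J^+(S)\cap J^-(S_*)$. Then \eqref{locfin} holds on $P$, and \eqref{mean} has a smooth solution on $P$. A mass adds a Hermitian term of order zero to the operator $H$, and the proof of Proposition \ref{p:step} allows any such term. The preceding proof therefore applies unchanged.
\end{proof}

\section{Appendix: Slabs, linear estimates and Cauchy stability}

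\begin{lemma}\label{l:slab}
For every compact $C\subset S$, a neighbourhood of $P_C$ in $P$ embeds isometrically, with its spin structure, into a slab $Y=([0,1]\times\Sigma,-\beta dt^2+g_t)$ with $\Sigma$ closed. The embedding takes $S$ into $\{t=0\}$, $S_*$ into $\{t=1\}$, and $P_C$ onto $J^+_Y(C)$.
\end{lemma}

\begin{proof}
We use two theorems of Bernal and S\'anchez \cite{BS} on globally hyperbolic spacetimes. A compact acausal spacelike hypersurface with boundary lies in a spacelike Cauchy hypersurface, and each spacelike Cauchy hypersurface is the zero set of a Cauchy temporal function.

By causal convexity, $S$ is acausal in $\hM$. So a compact neighbourhood of $C$ in $S$ lies in a Cauchy hypersurface $\Sigma_0$ of $I^-(S_*)$, which is also one of $\hM$. Let $\tau$ and $\tau_*$ be Cauchy temporal functions vanishing on $\Sigma_0$ and $S_*$. On $\{\tau\ge0\ge\tau_*\}$ the function $t:=\tau/(\tau-\tau_*)$ has timelike gradient, and its gradient flow splits this region as $[0,1]\times\Sigma_0$. The compact set $P_C$ lies over the interior of a compact smooth domain in $\Sigma_0$. Let $\Sigma$ be the double of a slightly larger domain, and extend $\beta$ and $g_t$ smoothly.
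\end{proof}

We now state the standard facts used on a slab. The symbol $L^pX$ means $L^p([0,1],X(\Sigma))$, and $dx$ is the volume element of $g_0$.

\medskip\noindent{\bf The Dirac propagator.} Identify the spinor bundles of the slices along the $t$-lines, and rescale spinors by a positive function. Then $D^{\mu A}\phi=m\phi$ becomes $(\partial_t+iH(t))\phi=0$. Here $H=-i\alpha^i\partial_i+(\text{order zero})$ is formally self-adjoint for a positive definite product $(\cdot,\cdot)$, and $(\alpha^i\xi_i)^2=\omega^2$ with $\omega:=\sqrt\beta\,|\xi|_{g_t}$. The potential and the mass enter only the term of order zero. With a sign $\varsigma$ fixed by conventions,
\begin{equation}\label{current}
j_\phi^\sharp\,d\mathrm{vol}_h=\varsigma\big(|\phi|^2\partial_t+(\alpha^i\phi,\phi)\partial_i\big)\,dt\,dx .
\end{equation}
The propagator $U(t)$ is unitary on $L^2$ and bounded on every $H^s$.

Let $\pi_\pm:=\frac12(1\pm\alpha^i\xi_i/\omega)$, and let $\mathcal K_\pm(t)$ be the Hamiltonian flows of $\pm\omega$. The eigenvalues $\pm\omega$ have constant multiplicity. Therefore $U=U_++U_-$, where $U_\pm(t)$ are Fourier integral operators of order zero associated with $\mathcal K_\pm(t)$, with phases and amplitudes smooth in $t$ \cite[Chapters VIII--IX]{T1}. Their principal symbols $s_\pm$ are partial isometries from the range of $\pi_\pm$ at $(0,x,\xi)$ onto its range at $(t,\mathcal K_\pm(t)(x,\xi))$. We use the composition calculus of such operators, which is continuous in the symbol seminorms. We also use that an operator of order $m$ associated with a canonical transformation of $T^*\Sigma\setminus0$ is locally an oscillatory integral with three phase variables and an amplitude of order $m$ \cite[Sections 25.2--25.3]{H}.

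\medskip\noindent{\bf Energy and Strichartz estimates} \cite{K,MSS}. For a normally hyperbolic operator $\mathcal P$ with smooth coefficients and any real $s$,
\begin{equation}\label{strw}
\|y\|_{L^\infty H^s}+\|\partial_ty\|_{L^\infty H^{s-1}}+\|y\|_{L^3W^{s-2/3,6}}\lesssim\|y(0)\|_{H^s}+\|\partial_ty(0)\|_{H^{s-1}}+\|\mathcal Py\|_{L^1H^{s-1}}.
\end{equation}
The case of systems follows from the scalar one, since the energy estimate controls the terms of lower order. Squaring the homogeneous Dirac equation and using Duhamel's formula, we obtain
\begin{equation}\label{strd}
\|r\|_{L^\infty H^s}+\|r\|_{L^3W^{s-2/3,6}}\lesssim\|r(0)\|_{H^s}+\|(\partial_t+iH)r\|_{L^1H^s}.
\end{equation}
The nonlinearity of \eqref{pert} contains no derivatives. By the energy and Moser estimates, smooth data have a unique local smooth solution, and it continues as long as $|\phi|+|b|$ stays bounded \cite[Chapter 16]{T3}.

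\medskip\noindent{\bf Gaussian Poincar\'e inequality} \cite{Pi}. Let $X$ be a real functional of the white noise $W$ in the Gaussian Sobolev space $\mathbb D^{1,p}$, $2\le p<\infty$. Let $|\mathcal DX|$ be the supremum of its derivatives in directions $w$ with $\|w\|_{L^2}\le1$. Then
\begin{equation}\label{poinc}
\|X-\E X\|_{L^p(\PP)}\le K_p\big\|\,|\mathcal DX|\,\big\|_{L^p(\PP)}.
\end{equation}
The functionals in Section \ref{s:proof} are smooth functions of $G$ in a $C^k$-norm on a compact set, with derivatives of polynomial growth. So they lie in every $\mathbb D^{1,p}$.

\begin{proof}[Proof of Theorem \ref{small}]
In case i) put $(\Psi,A):=(0,B+b_B)$, with $b_B=b_{B_0}+qb_{B_1}$. These pairs form a bounded family in $C^\infty(P)$. In case ii) extend $(\Psi,A)$ smoothly to $P$. By Lemma \ref{l:lorenz}, it suffices in both cases to solve \eqref{pert} on $M^+$ with $j=0$ and data $u$.

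Let $C_n:=\bigcup_{m\le n}\supp\chi_m$. There is a constant $K_n\ge1$, independent of $q$, with the following property. Suppose that $v=(\phi,b)$ solves \eqref{pert} on $P$, that $\sup|v|\le1$, and that its data are supported in $C_n$ with $C^2$-norm at most one. If we add to the data a smooth $u'$ supported in $C_n$ with $K_n\|u'\|_{C^2}\le1$, then the new solution $v'$ exists on $P$ and
\[
\sup|v'-v|\le K_n\|u'\|_{C^2}.
\]
Indeed, work in a slab for $C_n$ and measure $(\phi,b,\partial_tb)$ in $H^2\times H^2\times H^1$. The Moser estimate and Gronwall's lemma bound this norm of $v$. Since $H^2$ is an algebra, the norm $\Delta$ of $v'-v$ satisfies $\Delta(t)\lesssim\|u'\|_{C^2}+\int_0^t(\Delta+\Delta^2)$. Gronwall's lemma, the embedding $H^2\subset L^\infty$ and the continuation criterion give the claim.

Choose $w$ so that $\|u\|_w\le1$ implies $K_n\|\chi_nu\|_{C^2}\le2^{-n}$ for all $n$. Starting from $v_0=0$, we obtain solutions $v_n$ with data $\sum_{m\le n}\chi_mu$ and $\sup|v_n-v_{n-1}|\le2^{-n}$. The difference $v_n-v_{n-1}$ is supported in $P_{\supp\chi_n}$. By \eqref{locfin} the sequence is eventually constant near each point of $M^+$, and its limit is the required solution.
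\end{proof}

\end{document}
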